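# Entrywise Accuracy of Maximum Likelihood under Total Positivity with Applications to Graph Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian distribution is totally positive when its precision matrix has no positive off-diagonal entry. Maximum likelihood under this constraint needs no penalty and is defined in any dimension. It has been open since Slawski and Hein (2015) whether it estimates individual entries when the dimension $p$ exceeds the sample size $n$, so that thresholding recovers the graph. We answer this question for well-conditioned models by treating the error as a differential network between the true model and a fitted model with a spurious latent factor. Up to logarithms, the largest entrywise error is at most $\chi^2n^{-1/2}$ whenever this quantity is small, where $\chi$ is the largest row sum of the correlation matrix. No sparsity is needed, and for bounded $\chi$ the minimax rate is attained. A lower bound matching up to logarithms holds for every such model whose edge weights are bounded away from zero. On regular trees we locate the transition to inconsistency, which can occur even when $n\gg p$.

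## 1 Introduction

In a Gaussian graphical model, the edges are the nonzero off-diagonal entries of the precision matrix. The model is called attractive, or totally positive, if all partial correlations are nonnegative (Karlin and Rinott, 1983). Such models are used for asset returns (Agrawal et al., 2022) and for signals on graphs (Egilmez et al., 2017).

Under this constraint, the maximum likelihood estimator exists with two observations, however many variables there are. Slawski and Hein (2015) therefore proposed to learn the graph by thresholding the unpenalized estimator. They gave numerical evidence for this procedure and left its high-dimensional theory open. What is required is a bound on the largest entrywise error. To our knowledge, no such bound is available when $p>n$, even for independent variables.

The obstacle is that the fitted model is far from the truth. The constraint forces it to accommodate every positive sample correlation, including those due to noise. When $p\gg n^{1/2}$, these correlations add up to a latent factor that is absent from the data. The fitted precision matrix is then nearly singular, and the likelihood cannot be expanded around the true parameter.

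This paper determines when the estimator is nevertheless accurate entry by entry. Following Na, Kolar and Koyejo (2019), the difference of two precision matrices is analysed directly, through an exact equation linking it to the two covariance matrices. Here the two matrices are the estimate and the truth. The latent component is controlled by its incoherence, a notion that also appears in their work. We prove that thresholding succeeds for well-conditioned chains and lattices, for diagonally dominant models, and for models with a pervasive factor. We also prove that it can fail on a well-conditioned tree of bounded degree.

## 2 Background

### 2.1 Notations

Inequalities between vectors or matrices are entrywise, as are $|A|$ and the positive and negative parts $A_+$ and $A_-$. The semidefinite order is $\preceq$. We write $\|A\|_{\max}=\max_{ij}|A_{ij}|$, and $\|A\|_2$ for the spectral norm. The vector of ones is $\mathbf 1$, and $\bar x$ is the average entry of a vector $x$. The subscript $-l$ deletes index $l$.

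Let $\mathcal M$ be the set of symmetric positive definite matrices with nonpositive off-diagonal entries. Every $M\in\mathcal M$ satisfies $M^{-1}\ge0$ (Berman and Plemmons, 1994).

Positive constants $c,C$ may change between appearances. Unless stated otherwise, they depend only on the number $\kappa$ of §4. Throughout, $p\ge C$ and $n\ge C\log p$ for a sufficiently large $C$.

### 2.2 Preliminaries and related work

Let $X\in\mathbb R^{n\times p}$ have independent $N(0,\Sigma)$ rows, where $\Omega=\Sigma^{-1}\in\mathcal M$. Denote its columns by $X_k$ and put $S=X^\top X/n$. The estimator and the fitted covariance matrix are
$$
\hat\Omega=\arg\min_{M\in\mathcal M}\{\operatorname{tr}(MS)-\log\det M\},\qquad W=\hat\Omega^{-1}. \tag{1}
$$
For $n\ge2$, the minimizer almost surely exists and is unique, and $\Gamma=W-S$ satisfies
$$
\Gamma\ge0,\qquad \Gamma_{ii}=0,\qquad \Gamma_{ij}\hat\Omega_{ij}=0\quad\text{for all }i,j. \tag{2}
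$$
See Slawski and Hein (2015) and Lauritzen, Uhler and Zwiernik (2019).

The closest earlier work is by Soloff, Guntuboyina and Jordan (2020). When correlations are bounded away from one, they bound the symmetrized Stein loss:
$$
p^{-1}\{\operatorname{tr}(\Omega W)+\operatorname{tr}(\hat\Omega\Sigma)-2p\}\lesssim(\log p/n)^{1/2}.
$$
This is an average over $p$ directions, and by itself it gives entrywise consistency only when $n\gg p^2\log p$. They also show that the top eigenvalue of $W$ is biased upwards. Our Lemmas A.2 and A.3 adapt these two observations.

Guarantees for graph recovery are known for other procedures. Wang, Roy and Uhler (2020) test the signs of partial correlations, Kelner et al. (2020) use greedy regression, and Ying, Cardoso and Palomar (2023) add adaptive penalties. Entrywise bounds for $\ell_1$-regularized estimators are given by Ravikumar et al. (2011) and Cai, Liu and Luo (2011). In those two works, the tuning parameter bounds the residual of the estimating equation from both sides. In (2), nothing bounds $\Gamma$ from above.

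The identity on which we build was used for sparse differential networks by Zhao, Cai and Li (2014). Na et al. (2019) combined it with an incoherent low-rank component, in the latent variable model of Chandrasekaran, Parrilo and Willsky (2012). Our problem differs in three ways. First, the difference is not sparse, and we replace sparsity by a maximum principle. Second, the latent factor is created by the estimator, so its incoherence must be proved. Third, the sharp rate requires a lower bound on every one of its loadings. We obtain that bound by leaving out one variable, a device familiar from entrywise eigenvector analysis (Abbe et al., 2020).

## 3 Methodology

### 3.1 The error as a differential network

Put $\Delta=\hat\Omega-\Omega$, $G=W-\Sigma$ and $N=S-\Sigma$, so that $G=N+\Gamma$. The estimating equation for the differential network is $\Sigma\Delta W=-G$. We use it in the forms
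$$
\Delta=-\Omega G\hat\Omega,\qquad G\hat\Omega G=G+\Sigma\Delta\Sigma. \tag{3}
$$
Both follow by expanding the products, and neither requires $\hat\Omega$ to be well conditioned.

To describe the latent factor, let $Y\sim N(0,W)$ and define
$$
u=W\mathbf 1/p,\qquad u_{\min}=\min_i u_i .
$$
Then $u_i=\operatorname{cov}(Y_i,\bar Y)$ and $\bar u=\operatorname{var}(\bar Y)$. In a well-conditioned model, the average of the variables has variance $O(1/p)$. In the fitted model, we will see that $u_{\min}\gtrsim n^{-1/2}$.

This spurious factor is useful. Since $\hat\Omega u\ge0$, the vector $u$ is a barrier for the maximum principle of $\hat\Omega$. If its entries are comparable, the rows of $\hat\Omega$ have bounded $\ell_1$ norm relative to their diagonal entries. Thus the factor does the work of a penalty. A related self-regularization is known for nonnegative least squares under a condition on the design (Slawski and Hein, 2013).

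### 3.2 Two-stage algorithm

We study the graph estimator of Slawski and Hein (2015).

> **Algorithm 1.** Input: $S$ and a threshold $\tau\ge0$.
> Stage I: compute $\hat\Omega$ from (1).
> Stage II: output the pairs $i\ne j$ with $|\hat\Omega_{ij}|>\tau$.

The output is the true graph whenever $\|\Delta\|_{\max}\le\tau$ and every edge has $|\Omega_{ij}|>2\tau$. If Stage I sets a true edge to zero, no threshold can succeed.

## 4 Theoretical analysis

We first give upper bounds and then show that their dependence on the model is necessary. The estimator is equivariant under rescaling of the variables, so we normalize the true variances.

**Assumption 1 (Total positivity).** $\Omega\in\mathcal M$, $\Sigma_{ii}=1$ for all $i$, and $\Omega\preceq\kappa I$ for some $\kappa\ge1$.

**Assumption 2 (Conditioning).** $\Sigma\preceq\kappa I$.

**Definition 1 (Susceptibility).** Let $h=\Sigma\mathbf 1$ and $\chi=\max_i h_i$.

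**Lemma 1 (Properties of $\chi$).** *Suppose Assumptions 1 and 2 hold.*

*(a) $1\le h_i\le\kappa p^{1/2}$ for all $i$.*

*(b) If $\Omega\mathbf 1\ge a\mathbf 1$ with $a>0$, then $\chi\le1/a$.*

*(c) If every ball of radius $t$ in the graph has at most $V(t)$ vertices, then $\chi\le\sum_{t\ge0}e^{-t/(2\kappa^2)}V(t)^{1/2}$.*

Hence $\chi$ is bounded under diagonal dominance with a fixed margin, whatever the degrees. It is also bounded on graphs of polynomial growth.

**Theorem 1 (Entrywise error).** *Suppose Assumptions 1 and 2 hold, and let $r=(\log p)^{3/2}n^{-1/2}$. With probability at least $1-C/p^2$,*
$$
\begin{aligned}
|W_{ij}-\Sigma_{ij}|&\le Cr\,h_ih_j&&\text{for all }i,j,\\
|\hat\Omega_{ij}-\Omega_{ij}|&\le Cr\,h_ih_j&&\text{for all }i,j\text{ with }rh_ih_j\le c.
\end{aligned}
$$

The theorem assumes neither sparsity nor irrepresentability. For bounded $\chi$, Algorithm 1 recovers a graph with edges of constant strength from $O(\log^3p)$ observations. The bound is also local: a few vertices of large susceptibility do not spoil the estimates elsewhere. The next result removes the extra logarithm.

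**Theorem 2 (Optimal rate).** *Suppose Assumptions 1 and 2 hold and $C\chi^{24}(\log p)^{13}\le n\le p$. Then Theorem 1 holds with $r=(\log p/n)^{1/2}$.*

For bounded $\chi$, this rate is minimax optimal. Indeed, consider the $p-1$ models with a single edge $(1,j)$ of correlation $\theta=c(\log p/n)^{1/2}$. Their precision matrices are $\theta$-separated in $\|\cdot\|_{\max}$. The law of the sample under each has Kullback–Leibler divergence at most $n\theta^2$ from its law under independence, so Fano's inequality applies. We have not optimized the exponents 24 and 13.

Assumption 2 excludes a genuine pervasive factor, such as a market factor. In that case, it is enough to bound the susceptibility conditional on the factor.

**Theorem 3 (Latent factor).** *Suppose Assumption 1 holds, $h\ge(p/\kappa)\mathbf 1$, and $\Omega=Q-L$, where*
$$
Q\in\mathcal M,\qquad Q^{-1}\mathbf 1\le\kappa\mathbf 1,\qquad 1/(\kappa p)\le L_{ij}\le\kappa/p\quad\text{for all }i,j.
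$$
*Then $\max(\|\Delta\|_{\max},\|G\|_{\max})\le C(\log p/n)^{1/2}$ with probability at least $1-C/p^2$.*

Here $Q$ plays the role of the conditional precision matrix, and $L$ is the contribution of the factor. The equicorrelation model is the simplest example.

We turn to the converse.

**Assumption 3 (Edge strength).** Every nonzero entry of $\Omega$ has magnitude at least $1/\kappa$.

**Theorem 4 (Lower bound).** *Suppose Assumptions 1–3 hold and $n\le cp^2/\log^2p$. With probability at least $1-C/p^2$,*
$$
\|\hat\Omega-\Omega\|_{\max}+\Big(\frac{\log p}{n}\Big)^{1/2}\ \ge\ \frac{c}{\log p}\,\log\Big\{1+\frac{\chi^2}{n^{1/2}(\log p)^{5/2}}\Big\}.
$$

This holds for each individual model. Together with Theorem 1, it shows that, up to logarithms, the sample size needed for entrywise accuracy is $\chi^4$. In particular, the error stays above a positive constant if $\log p\ll n\le\chi^4p^{-\delta}$ for a fixed $\delta>0$.

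## 5 Application to tree models

Consider the complete $b$-ary tree with $p$ vertices, where $b\ge2$, and let $\Sigma_{ij}=\theta^{\operatorname{dist}(i,j)}$ with $0<\theta<b^{-1/2}$. This model has bounded degree and bounded condition number. Put $\alpha=\log(b\theta)/\log b$, so that $\alpha<1/2$.

**Corollary 1.** *Fix $\delta>0$, and let constants depend on $b,\theta,\delta$. Each statement below holds with probability at least $1-C/p^2$.*

*(a) If $b\theta<1$ and $C(\log p)^{13}\le n\le p$, then $\|\Delta\|_{\max}\le C(\log p/n)^{1/2}$.*

*(b) If $b\theta=1$ and $n\ge C(\log p)^7$, then $\|\Delta\|_{\max}\le C(\log p)^{7/2}n^{-1/2}$.*

*(c) If $b\theta>1$, then $\|\Delta\|_{\max}\le Cp^{-\delta/3}$ when $n\ge p^{4\alpha+\delta}$, whereas $\|\Delta\|_{\max}\ge c$ when $n\le p^{4\alpha-\delta}$.*

*(d) Let $b\theta>1$. Take two copies of the tree, with $p$ vertices in total, and join their roots $1$ and $2$ by an edge of correlation $(\log p)^{-6}$, correlations being multiplicative along paths. If $n=\lceil p^{4\alpha}(\log p)^6\rceil$, then $\hat\Omega_{12}=0$. Thus Algorithm 1 fails for every threshold.*

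The required sample size changes from polylogarithmic to polynomial at $b\theta=1$. The edge deleted in (d) is polynomially larger than the sampling error.

For $b=2$ and $\theta=2/3$, the exponent $4\alpha$ is about $1.66$. The unconstrained estimator $S^{-1}$ is consistent as soon as $n/p\to\infty$. At $n=p^{3/2}$, therefore, imposing the correct sign constraint makes a consistent estimator inconsistent.

## 6 Discussion

For well-conditioned models, the entrywise accuracy of maximum likelihood under total positivity is governed by susceptibility. Sparsity is neither necessary nor sufficient for it.

Theorems 1 and 4 leave a logarithmic gap when $\chi$ grows. We also do not know whether Theorem 2 holds for bounded $\chi$ under $n\ge C\log p$ alone, as Theorem 3 does. Ill-conditioned models outside Theorem 3, such as massless free fields, are not covered.

# Supplementary material

## A Main Lemmas

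Call an event *likely* if its probability is at least $1-Cp^{-10}$. No proof intersects more than $Cp^2$ likely events. Assumption 1 holds throughout.

Each entry of $N$ and of $\Omega N$ is an average of $n$ independent centred products of two Gaussian variables with variances at most $\kappa$. By Bernstein's inequality (Vershynin, 2018, §2.8), the event
$$
\mathcal E=\{\|N\|_{\max}\le\lambda,\ \|\Omega N\|_{\max}\le\lambda\},\qquad \lambda=C_0(\log p/n)^{1/2},
$$
is likely for a suitable $C_0\ge1$. Since $n\ge C\log p$, we may assume $\lambda\le1/(4\kappa)$. On $\mathcal E$ we have $W_{ii}=S_{ii}\in[1/2,2]$.

The first lemma supplies the missing upper bound on $W$.

**Lemma A.1 (Barrier).** *On $\mathcal E$, let $g\ge\mathbf 1$ satisfy $\hat\Omega g\ge0$. Then, for all $i,j$,*
$$
(\Omega G)_{ij}\le\lambda g_j,\qquad |G_{ij}|\le\lambda h_ig_j,\qquad |\Delta_{ij}|\le4\kappa\lambda\,\hat\Omega_{jj}h_ig_j .
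$$

The next two lemmas bound the loadings from above on average, and from below individually.

**Lemma A.2 (Trace bound).** *On $\mathcal E$, we have $W\preceq(2+5\kappa\lambda p)\Sigma$ and $-\operatorname{tr}(\Omega\Gamma)\le5\kappa\lambda p$. Under Assumption 2, it follows that $\bar u\le C(\lambda+1/p)$.*

**Lemma A.3 (Spurious correlation).** *Suppose Assumption 2 holds. Let $y\ge0$ be deterministic, with $\|y\|_1\ge C(\log p)^{1/2}\|y\|_2$. Then the event $Wy\ge cn^{-1/2}\|y\|_1\mathbf 1$ is likely.*

Combining Lemmas A.1 and A.2 reduces the error bound to a bound on $u_{\min}$.

**Lemma A.4 (Incoherence).** *Suppose Assumption 2 holds, and let $\ell=(\lambda+1/p)/u_{\min}$. On $\mathcal E$,*
$$
u_i/u_{\min}\le C\ell^2h_i,\qquad |G_{ij}|\le C\ell^2\lambda h_ih_j .
$$
*Moreover, $|\Delta_{ij}|\le C\ell^2\lambda h_ih_j$ whenever $\ell^2\lambda h_ih_j\le c$.*

The last two lemmas are used for Theorems 2 and 4, respectively.

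**Lemma A.5 (Leaving out a variable).** *Let $W'$ be the fitted covariance matrix computed from $S'=S_{-l,-l}$. Then $W_{-l,-l}\preceq(1+\hat\Omega_{ll}W_{ll})W'$.*

**Lemma A.6 (Propagation).** *Let $\Omega^0$ satisfy Assumptions 1–3, with susceptibilities $h^0$. There are vectors $y^1,\dots,y^p\ge0$, depending only on $\Omega^0$, such that*
$$
\|y^i\|_2\le1,\qquad \|y^i\|_1\ge ch_i^0/\log p,
$$
*and the following holds. If $M\in\mathcal M$ and $\varepsilon=\|M-\Omega^0\|_{\max}\le1/(2\kappa)$, then:*

*(a) $f_i\ge p^{-C\varepsilon}\langle y^i,f\rangle$ for every $f\ge0$ with $Mf\ge0$;*

*(b) $x^\top(M-\Omega^0)x\le2\kappa^2\varepsilon\|x\|_2^2$ for every $x\ge0$.*

## B Proofs of Main Lemmas

### B.1 Proof of Lemma A.1

Fix $i$ and put $f_j=(\Omega G)_{ij}-\lambda g_j$. There are two cases.

**Case 1.** If $\Gamma_{ij}=0$, then
$$
(\Omega G)_{ij}=(\Omega N)_{ij}+\sum_{k\ne i}\Omega_{ik}\Gamma_{kj}\le\lambda,
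$$
because each term of the sum is nonpositive. Hence $f_j\le0$.

**Case 2.** If $\Gamma_{ij}>0$, then $j\ne i$ and $\hat\Omega_{ij}=0$ by (2). By (3),
$$
(\hat\Omega f)_j=-\Delta_{ij}-\lambda(\hat\Omega g)_j\le\Omega_{ij}\le0 .
$$

Lemma E.1 now gives $f\le0$, which is the first claim. Multiplying it on the left by $\Sigma\ge0$ gives $G_{ij}\le\lambda h_ig_j$. In the other direction, $G_{ij}\ge N_{ij}\ge-\lambda$ and $h_ig_j\ge1$. This proves the second claim.

For $M\in\mathcal M$ and $x\ge0$ with $Mx\ge0$, we have
$$
(|M|x)_j=2M_{jj}x_j-(Mx)_j\le2M_{jj}x_j. \tag{4}
$$
By (3), $|\Delta_{ij}|\le\lambda(|\Omega|h)_i(|\hat\Omega|g)_j$. Apply (4) to both factors, using $\Omega h=\mathbf 1$ and $\Omega_{ii}\le\kappa$. ∎

### B.2 Proof of Lemma A.2

By (2), $\operatorname{tr}(\hat\Omega S)=\operatorname{tr}(\hat\Omega W)=p$. Since $\Sigma\succeq I/\kappa$,
$$
\sum_{ij}|\hat\Omega_{ij}|=2\operatorname{tr}\hat\Omega-\mathbf 1^\top\hat\Omega\mathbf 1\le2\kappa\operatorname{tr}(\hat\Omega\Sigma).
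$$
Thus $\operatorname{tr}(\hat\Omega\Sigma)\le p+2\kappa\lambda\operatorname{tr}(\hat\Omega\Sigma)$, and so $\operatorname{tr}(\hat\Omega\Sigma)\le p(1+4\kappa\lambda)$.

Let $\nu_1,\dots,\nu_p>0$ be the eigenvalues of $\Omega W$. Then
$$
\sum_k(\nu_k+\nu_k^{-1}-2)-\operatorname{tr}(\Omega\Gamma)=\operatorname{tr}(\Omega N)+\operatorname{tr}(\hat\Omega\Sigma)-p\le5\kappa\lambda p .
$$
Every summand is nonnegative, and so is $-\operatorname{tr}(\Omega\Gamma)$. This gives the first two claims. Finally, $\bar u=\mathbf 1^\top W\mathbf 1/p^2\le(2+5\kappa\lambda p)\kappa/p$. ∎

### B.3 Proof of Lemma A.3

Fix $l$. Regressing the other columns on $X_l$ gives
$$
S_{lk}=\Sigma_{lk}S_{ll}+(S_{ll}/n)^{1/2}Z_k\quad(k\ne l),\qquad Z\sim N\{0,(\Omega_{-l,-l})^{-1}\}.
$$
Since $W\ge S$, $W\ge0$ and $\Sigma\ge0$, on $\mathcal E$ we have
$$
(Wy)_l\ge y_l/2+(2n)^{-1/2}\sum_{k\ne l}y_k(Z_k)_+ .
$$
The covariance matrix of $Z$ has eigenvalues in $[1/\kappa,\kappa]$. Hence $\mathbb E(Z_k)_+\ge(2\pi\kappa)^{-1/2}$, and the sum is a $\kappa^{1/2}\|y\|_2$-Lipschitz function of a standard Gaussian vector. By Lemma E.2 and a union bound, it is likely that
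$$
(Wy)_l\ge n^{-1/2}\{c\|y\|_1-C(\log p)^{1/2}\|y\|_2\}\quad\text{for all }l.
$$
The hypothesis on $y$ absorbs the second term. ∎

### B.4 Proof of Lemma A.4

The vector $g=u/u_{\min}$ satisfies the conditions of Lemma A.1. By Lemma A.2, $1\le\bar g\le C\ell$. Averaging the bound on $G_{ij}$ over $j$ gives
$$
u_i\le h_i/p+\lambda h_i\bar g\le(\lambda+1/p)h_i\bar g .
$$
Therefore $g_i\le C\ell^2h_i$. Substituting this back into Lemma A.1 gives the bound on $G$, together with
$$
|\Delta_{ij}|\le C\ell^2\lambda h_ih_j\hat\Omega_{jj}.
$$
Suppose $\ell^2\lambda h_ih_j\le c$. By symmetry we may assume $h_j\le h_i$. The last display, applied to $(j,j)$, gives $\hat\Omega_{jj}\le\kappa+\hat\Omega_{jj}/2$. Thus $\hat\Omega_{jj}\le2\kappa$, and the claim follows. ∎

### B.5 Proof of Lemma A.5

Put $V=W_{-l,-l}$ and $B=\hat\Omega_{-l,-l}$. The Schur complement formula gives $V^{-1}\preceq B$. Both $V$ and $W'$ dominate $S'$ entrywise and have the same diagonal as $S'$. Both $B$ and $W'^{-1}$ lie in $\mathcal M$. Using (2) for each fit,
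$$
\begin{aligned}
\operatorname{tr}(W'^{-1}V)&\le\operatorname{tr}(W'^{-1}S')=p-1,\\
\operatorname{tr}(V^{-1}W')&\le\operatorname{tr}(BW')\le\operatorname{tr}(BS')=\operatorname{tr}(BV)=p-2+\hat\Omega_{ll}W_{ll}.
\end{aligned}
$$
The eigenvalues $\nu_k$ of $W'^{-1}V$ therefore satisfy $\sum_k(\nu_k+\nu_k^{-1}-2)\le\hat\Omega_{ll}W_{ll}-1$. Each of them is at most $1+\hat\Omega_{ll}W_{ll}$. ∎

### B.6 Proof of Lemma A.6

Let $A=I-\Omega^0/(2\kappa)$. Then $A\ge0$, $\|A\|_2\le e^{-1/(2\kappa^2)}$, and
$$
h^0=\frac1{2\kappa}\sum_{t<T}A^t\mathbf 1+A^Th^0\quad\text{for every integer }T\ge1. \tag{5}
$$
Take $T=\lceil C\log p\rceil$. Since $\|h^0\|_2\le\kappa p^{1/2}$, the entries of the last term are at most $1/2\le h_i^0/2$. Hence, for each $i$, some $t<T$ has $(A^t\mathbf 1)_i\ge h_i^0/T$. Set $y^i=A^te_i$, where $e_i$ is the $i$th coordinate vector.

The nonzero entries of $A$ include its diagonal and are at least $1/(2\kappa^2)$. Where $A$ vanishes, $M-\Omega^0$ is nonpositive. Thus
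$$
M-\Omega^0\le2\kappa^2\varepsilon A,
$$
which gives (b). It also gives $I-M/(2\kappa)\ge(1-\kappa\varepsilon)A$. For $f$ as in (a), we obtain $f\ge(1-\kappa\varepsilon)Af$. Iterating $t$ times and using $(1-\kappa\varepsilon)^t\ge e^{-2\kappa\varepsilon T}$ proves (a). ∎

## C Proofs of Main Theorems

### C.1 Proof of Theorem 1

Lemma A.3 with $y=\mathbf 1$ gives $u_{\min}\ge cn^{-1/2}$. Also, $u_i\ge W_{ii}/p\ge1/(2p)$. Hence $\ell\le C(\log p)^{1/2}$ on a likely event, and Lemma A.4 completes the proof. ∎

### C.2 Proof of Theorem 2

By Lemma A.4, it suffices to prove that $u_l\ge c\lambda$ for every $l$. We first find weights under which row $l$ of $W$ has average at least $c\lambda$. We then show that these weights can be replaced by uniform ones.

Put
$$
\rho=\lambda\chi^2\log p,\qquad \delta=\lambda^{1/2}\log p,\qquad \eta=\chi^3\delta^{1/2}\log p .
$$
Since $\eta^8=C_0^2\chi^{24}(\log p)^{13}/n$, we may take $\eta$ smaller than any prescribed constant. We then have $\delta\le1$, $\rho\le\eta$ and $\chi\delta\le\eta$. Since $n\le p$, we also have $p^{-3/4}\le\lambda^{3/2}$. By the proof of Theorem 1, the event $\|\Delta\|_{\max}\le C\rho$ is likely.

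**Step 1: conditioning.** Fix $l$, and let primes denote the model with variable $l$ removed. Its precision matrix is a Schur complement of $\Omega$ and lies in $\mathcal M$. This model satisfies Assumptions 1 and 2, with susceptibilities at most $\chi$. By the proof of Theorem 1 and Lemma E.2, the following event is likely:
$$
\|S'-\Sigma'\|_{\max}\le\lambda,\qquad \|S'\|_2\le Cp/n,\qquad \|W'-\Sigma'\|_{\max}\le C\rho .
$$
It depends only on $X_{-l}$. Condition on a value of $X_{-l}$ in this event.

Write $X_l=X_{-l}\beta+s\xi$, where $\beta=-\Omega_{-l,l}/\Omega_{ll}\ge0$, $s=\Omega_{ll}^{-1/2}\in[\kappa^{-1/2},1]$, and $\xi\sim N(0,I_n)$ is independent of $X_{-l}$. For $k\ne l$,
$$
S_{lk}=m_k+s(S_{kk}/n)^{1/2}Z_k,\qquad m=S'\beta,\qquad Z_k=\langle\xi,X_k\rangle/\|X_k\|_2 .
$$
The $Z_k$ are standard normal, with covariances $|R_{jk}|\le2(\Sigma_{jk}+\lambda)$. Hence Lemma E.3 applies to $Z$.

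From $\Omega h\ge0$ and $h\ge\mathbf 1$ we get $\|\beta\|_1\le\chi$. It follows that $m_k\ge-\lambda\chi$ and $\beta^\top S'\beta\le1+\lambda\chi^2\le2$. Thus $\|m\|_2^2\le2\|S'\|_2\le Cp/n$, so the average of $|m_k|$ is at most $Cn^{-1/2}$.

**Step 2: the weighted average.** Let $t=(\log p)^{1/2}/2\ge1$, and define
$$
\phi(x)=e^{-4t|x-t|},\qquad \psi=\phi^{1/2},\qquad q=\mathbb E\phi(Z_k).
$$
For $a>0$,
$$
\mathbb Ee^{-a|Z_k-t|}=(2\pi)^{-1/2}e^{-t^2/2}\int e^{-a|x|-tx-x^2/2}\,dx .
$$
The integral is at most $2/t$ for $a=2t$. For $a=4t$, restricting it to $[-1/t,0]$ shows that it is at least $e^{-4}/t$. Hence $p^{-1/4}\le q\le\mathbb E\psi(Z_k)\le Cq$.

For $k\ne l$, put
$$
y_k=\frac{\phi(Z_k)}{q(p-1)},\qquad z_k=y_k-\frac1{p-1},
$$
and set $y_l=z_l=0$. Apply Lemma E.3 to the pairs $(\phi,\mathbf 1)$, $(\psi,\mathbf 1)$ and $(\phi,m_-/(\lambda\chi))$. This gives
$$
\frac12\le\sum_ky_k\le2,\qquad \sum_k\frac{\psi(Z_k)}{q(p-1)}\le C,\qquad \sum_ky_k(m_k)_-\le Cn^{-1/2}+C\lambda\chi\delta .
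$$
Because $|x-t|e^{-2t|x-t|}\le1$, we have $x\phi(x)\ge t\phi(x)-\psi(x)$. Therefore
$$
(Wy)_l\ge\sum_ky_kS_{lk}\ge sn^{-1/2}(t/4-C)-Cn^{-1/2}-C\lambda\eta\ge c\lambda \tag{6}
$$
for large $p$ and small $\eta$.

**Step 3: removing the weights.** We have $\|z\|_1\le3$ and $\|z\|_\infty\le2p^{-3/4}\le2\lambda^{3/2}$. Apply Lemma E.3 to the positive and negative parts of every row of $(W'-\Sigma')/(C\rho)$. This gives $\|(W'-\Sigma')z_{-l}\|_\infty\le C\rho\delta$. Consequently,
$$
z_{-l}^\top W'z_{-l}\le\kappa\|z\|_1\|z\|_\infty+C\rho\delta\le C\rho\delta .
$$
Since $\hat\Omega_{ll}W_{ll}\le C$, Lemma A.5 yields $z^\top Wz\le C\rho\delta$.

By (3), $(G\hat\Omega G)_{ll}\le\lambda+\chi^2\|\Delta\|_{\max}\le C\chi^2\rho$. The Cauchy–Schwarz inequality now gives
$$
\begin{aligned}
|(Wz)_l|&\le|(\Sigma z)_l|+\{(G\hat\Omega G)_{ll}\,z^\top Wz\}^{1/2}\\
&\le2\chi\lambda^{3/2}+C\chi\rho\delta^{1/2}\le C\lambda\eta .
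\end{aligned}
$$
Subtracting this from (6), we find $(p-1)^{-1}\sum_{k\ne l}W_{lk}\ge c\lambda$, and hence $u_l\ge c\lambda$. We used $O(p)$ likely events for each $l$, so a union bound completes the proof. ∎

### C.3 Proof of Theorem 3

Work on $\mathcal E$. We have $1/(2\kappa)\le h_i/p-\lambda\le u_i\le2$. Thus $g=2\kappa u$ satisfies the conditions of Lemma A.1, and $g\le4\kappa\mathbf 1$.

Let $\gamma=\Gamma\mathbf 1/p$. By Lemma A.1 and the bounds on $L$,
$$
(QG)_{ij}=(\Omega G)_{ij}+(LG)_{ij}\le4\kappa\lambda+\kappa(\lambda+\gamma_j).
$$
Multiplying by $Q^{-1}\ge0$ gives $G_{ij}\le C(\lambda+\gamma_j)$. Since $\Gamma=G-N$, averaging over $j$ gives $\gamma_i\le C(\lambda+\bar\gamma)$.

Every off-diagonal entry of $\Omega$ is at most $-1/(\kappa p)$. By Lemma A.2,
$$
p\bar\gamma/\kappa\le-\operatorname{tr}(\Omega\Gamma)\le5\kappa\lambda p .
$$
Combining these bounds with $G_{ij}\ge-\lambda$ shows that $\|G\|_{\max}\le C\lambda$.

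By (4) and $p/\kappa\le h_i\le p$, we have $(|\Omega|\mathbf 1)_i\le2\kappa^2$ and $(|\hat\Omega|\mathbf 1)_j\le8\kappa\hat\Omega_{jj}$. Equation (3) therefore gives $|\Delta_{ij}|\le C\lambda\hat\Omega_{jj}$. Taking $i=j$ shows that $\hat\Omega_{jj}\le2\kappa$ when $n\ge C\log p$, and the theorem follows. ∎

### C.4 Proof of Theorem 4

Put $\varepsilon=\|\Delta\|_{\max}$ and $\zeta=\chi^2n^{-1/2}(\log p)^{-5/2}$. By Lemma 1(a), $\log(1+\zeta)\le C\log p$. The claim is therefore immediate if $\varepsilon>1/(2\kappa)$, and we assume otherwise.

Choose $i$ with $h_i=\chi$. Lemmas A.2 and A.3 give $\bar u\le C\lambda$ and $u_{\min}\ge cn^{-1/2}$. Lemma A.6(a), with $\Omega^0=\Omega$, $M=\hat\Omega$ and $f=u$, gives
$$
u_i\ge c\,p^{-C\varepsilon}\,\frac{\chi}{n^{1/2}\log p}. \tag{7}
$$

**Case 1.** Suppose $\varepsilon\ge1/\log p$. By Cauchy–Schwarz, $u_i^2\le W_{ii}\bar u\le C\lambda$. With (7), this gives $\zeta\le Cp^{C\varepsilon}$. Hence $\log(1+\zeta)\le C\varepsilon\log p$.

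**Case 2.** Suppose $\varepsilon<1/\log p$. By (7) and $n\le cp^2/\log^2p$,
$$
(G\mathbf 1)_i/p=u_i-\chi/p\ge c\chi/(n^{1/2}\log p).
$$
By Cauchy–Schwarz, $\{(G\mathbf 1)_i/p\}^2\le(G\hat\Omega G)_{ii}\,\bar u$. Hence $(G\hat\Omega G)_{ii}\ge c\zeta$. On the other hand, (3) and Lemma A.6(b) with $x=\Sigma e_i$ give
$$
(G\hat\Omega G)_{ii}=G_{ii}+x^\top\Delta x\le\lambda+2\kappa^4\varepsilon .
$$
Thus $\varepsilon+\lambda\ge c\zeta\ge c\log(1+\zeta)$. ∎

## D Proofs of Other Results

### D.1 Proof of Lemma 1

Part (a) follows from $\Sigma\ge0$, $\Sigma_{ii}=1$ and $\|h\|_2\le\kappa p^{1/2}$. For (b), multiply $\Omega\mathbf 1\ge a\mathbf 1$ by $\Sigma\ge0$.

For (c), let $T\to\infty$ in (5) with $\Omega^0=\Omega$. That identity does not use Assumption 3. The vector $A^te_i$ is supported on a ball of radius $t$, so $(A^t\mathbf 1)_i\le\|A\|_2^tV(t)^{1/2}$. ∎

### D.2 Proof of Corollary 1

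A tree model with edge correlations $\theta_e$ has precision entry $-\theta_e/(1-\theta_e^2)$ on edge $e$, and diagonal entries $1+\sum_{e\ni i}\theta_e^2/(1-\theta_e^2)$.

Let $P_{ij}=1$ if $j$ is the parent of $i$, and $P_{ij}=0$ otherwise. Then $\|P\|_2=b^{1/2}$ and
$$
\Sigma=(I-\theta P)^{-1}D(I-\theta P)^{-\top},
$$
where $D$ is diagonal with entries in $[1-\theta^2,1]$. Since $\theta b^{1/2}<1$, Assumptions 1–3 hold with $\kappa=\kappa(b,\theta)$.

The root has susceptibility $H=\sum_{k=0}^{K}(b\theta)^k$, where $K$ is the depth. For any vertex $i$, grouping the other vertices by their lowest common ancestor with $i$ gives $h_i\le H/(1-\theta)$. Thus $\chi$ is of order $1$, $\log p$ or $p^\alpha$, according as $b\theta$ is less than, equal to or greater than one. Parts (a)–(c) follow from Theorems 1, 2 and 4. The upper restriction on $n$ in Theorem 4 is satisfied because $4\alpha<2$.

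For (d), the extra edge adds one entry $(\log p)^{-6}$ to $\theta P$. Hence Assumptions 1 and 2 still hold, and $\chi\le Cp^\alpha$. Let $\Omega^0$ be the precision matrix of the two disjoint trees. By Theorem 1,
$$
\|\hat\Omega-\Omega^0\|_{\max}\le C(\log p)^{-3/2}+2(\log p)^{-6}\le1/\log p .
$$
Every column $f$ of $W$ satisfies $f\ge0$ and $\hat\Omega f\ge0$. Applying Lemma A.6(a) at both roots, and then Lemma A.3 to $y^2$, gives
$$
W_{12}\ge c\,(y^1)^\top Wy^2\ge cn^{-1/2}\|y^1\|_1\|y^2\|_1\ge c(\log p)^{-5}.
$$
But $S_{12}\le(\log p)^{-6}+\lambda$, which is smaller for large $p$. Therefore $\Gamma_{12}>0$, and (2) gives $\hat\Omega_{12}=0$. ∎

## E Auxiliary Results

The first result is the classical discrete maximum principle.

**Lemma E.1.** *Let $M\in\mathcal M$. If, for each $j$, either $f_j\le0$ or $(Mf)_j\le0$, then $f\le0$.*

*Proof.* The vectors $f_+$ and $f_-$ have disjoint supports, so $f_+^\top Mf_-\le0$. Hence $f_+^\top Mf_+\le f_+^\top Mf\le0$, and $f_+=0$. ∎

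**Lemma E.2** (Boucheron et al., 2013, Theorems 5.5 and 5.6; Vershynin, 2018, §7.3). *If $F$ is a $\sigma$-Lipschitz function of a standard Gaussian vector, then*
$$
\log\mathbb Ee^{F-\mathbb EF}\le\sigma^2/2,\qquad \Pr(|F-\mathbb EF|>\sigma x)\le2e^{-x^2/2}.
$$
*An $n\times p$ standard Gaussian matrix has spectral norm at most $n^{1/2}+p^{1/2}+x$ with probability at least $1-2e^{-x^2/2}$.*

**Lemma E.3.** *Suppose Assumption 2 holds, $n\le p$, and $\delta=\lambda^{1/2}\log p\le1$. Let $Z\sim N(0,R)$ be indexed by $k\ne l$, with $R_{kk}=1$ and $|R_{jk}|\le2(\Sigma_{jk}+\lambda)$. Let $\phi:\mathbb R\to(0,1]$ be such that $\log\phi$ is $2(\log p)^{1/2}$-Lipschitz and $q=\mathbb E\phi(Z_k)\ge p^{-1/4}$. For each fixed $f\in[0,1]^{p-1}$, it is likely that*
$$
\Big|\frac1{q(p-1)}\sum_kf_k\phi(Z_k)-\bar f\Big|\le C\delta .
$$

*Proof.* Denote the normalized sum by $F$, so that $\mathbb EF=\bar f$. Write $Z=R^{1/2}\xi$ with $\xi$ standard Gaussian. Put $a=2(\log p)^{1/2}$ and $w_k=f_k\phi'(Z_k)/\{q(p-1)\}$. Then $\|w\|_1\le aF$ and $\|w\|_\infty\le2ap^{-3/4}\le2a\lambda$. Almost everywhere,
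$$
\|\nabla_\xi F\|_2^2=w^\top Rw\le2\kappa\|w\|_2^2+2\lambda\|w\|_1^2\le C\lambda(\log p)(1+F)^2 .
$$
Thus $\log(1+F)$ is $C(\lambda\log p)^{1/2}$-Lipschitz. By Lemma E.2, it is likely to be within $C\delta$ of its mean. By Jensen's inequality and the moment bound in Lemma E.2, that mean is within $C\lambda\log p\le C\delta$ of $\log(1+\bar f)$. Exponentiating proves the claim. ∎
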